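\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ash}{\operatorname{arcsinh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cE}{{\cal E}}

\title{BFKL Dijet Production with Exact Kinematics:\\
All-Order Solution and a Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat analytically, to all orders, the BFKL dijet cross section with exact
energy-momentum conservation. The constraint is equivalent to an absorptive
potential, which we give in closed form. At large rapidity difference $\Delta$ it
changes only the jet vertices, while near the kinematic limit it removes
$2\ln\kappa$ units of rapidity from the evolution, where $\kappa$ is fixed by the
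parton distributions. When both $\Delta$ and $\kappa$ are large, the azimuthal
decorrelation and the ratio of cross sections at two energies become universal
functions of $\Delta-2\ln\kappa$, for fixed or running coupling.
\end{abstract}

\section{ANALYTIC APPROACH TO BFKL WITH EXACT KINEMATICS}

When two jets are separated by a large rapidity interval $\Delta$, each power of
$\alpha_s$ can be accompanied by a power of $\Delta$. The BFKL
equation~\cite{bfkl} sums these terms. It predicts a subprocess cross section
that grows as $e^{\lambda\Delta}$~\cite{mn} and a loss of azimuthal correlation
between the jets~\cite{decor}. Its standard solution, however, ignores the energy
that the radiated gluons take from the incoming partons.

Orr and Stirling, and independently Schmidt, restored this energy by Monte
Carlo~\cite{os,schmidt}. The decorrelation then weakens, and the ratio $R_{12}$
of cross sections at two collider energies moves to the opposite side of
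unity~\cite{run2,ratio}. Later all-order treatments of the
kinematics, such as~\cite{hej}, are also numerical. Analytic work has used an
effective rapidity matched at order $\alpha_s^3$~\cite{dds}, or the
next-to-leading jet vertex, which accounts for the energy of one extra
parton~\cite{nll,dsw}. Endpoint logarithms in that vertex are the subject
of~\cite{wang}, whose text was not available to us. The Sudakov logarithms
of~\cite{sud} are of a different kind, arising from a small transverse imbalance.
Closest to our conclusions are Andersen and Stirling~\cite{as}, who argued that
the energy is spent at the ends of the ladder and found numerically that emission
is depleted there.

Here we derive the behavior of the constrained cross section with every gluon
included. The results are the exact representation (\ref{exact}), the limits
(\ref{regge}) and (\ref{endpoint}), and the joint resummation of threshold and
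BFKL logarithms (\ref{joint}), which is our main result. To our knowledge they
are new. The coupling is fixed until Section~\ref{sec:run}.

\subsection{The ladder}

We measure momenta in units of the jet threshold $P_T$, place the jets at
rapidities $\pm T$ with $T=\Delta/2$, and write $\ab=\alpha_sC_A/\pi$. The
exchanged transverse momentum $q(y)$ starts at $q(T)=p_1$, changes by $k_i$ at
the rapidity $y_i$ of each gluon, and ends at $q(-T)=-p_2$. The weight generated
in~\cite{os} is
\begin{equation}\label{ladder}
dL=\sum_{j\ge0}\ \prod_{i=1}^j\frac{\ab\,d^2k_i\,dy_i}{\pi k_i^2}\,
\exp\Big[-\ab\int dy\,\ln\frac{q^2(y)}{\mu^2}\Big],
\end{equation}
with ordered rapidities and $k_i>\mu$. The form factor presupposes $\mu\ll|q|$,
so we remove the cutoff by taking $\mu/|q(y)|\to0$ uniformly. The exact parton
momentum fractions are
\begin{equation}
x_\pm=\frac{p_1e^{\pm T}+p_2e^{\mp T}+\sum_ik_ie^{\pm y_i}}{\sqrt s}
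\ \ge\ X\equiv\frac{2\cosh T}{\sqrt s}.
\end{equation}
Let $F(x)$ be $x$ times the effective parton distribution (pdf) at the scale
$P_T$. We assume $F=(1-x)^\beta f(x)$ for $x<1$ and $F=0$ for $x\geq1$, with
$\beta>1$ and $f$ smooth and positive on $(0,1]$. For $n\ge0$ define
\begin{equation}\label{Cn}
C_n=\int_{p_1>1}\frac{d^2p_1}{\pi}\int dL\,
\frac{\Theta(p_2-1)}{p_1^2p_2^2}\,\cos n\Delta\phi\ F(x_+)F(x_-),
\end{equation}
where $\Delta\phi=0$ for back-to-back jets. The cross section is
$(\pi\alpha_s^2C_A^2/2P_T^2)\,C_0$, and
$\langle\cos n\Delta\phi\rangle=C_n/C_0$. As in~\cite{ratio}, $R_{12}$ is the
ratio of the cross sections at $s_1$ and $s_2>s_1$ with the same $X$.
Below, $c$ and $C$ denote positive constants.

\subsection{The walk and the gas}

We need two rearrangements of (\ref{ladder}). The first is known~\cite{walk}.
Since $\int_{k>\mu}d^2k\,|q|/(\pi k^2|q+k|)-\ln(q^2/\mu^2)\to4\ln2$, the weight of
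a section of length $t$ leading from $q$ to $q'$ is
\begin{equation}\label{walk}
dL=e^{\lambda t}\,\frac{|q'|}{|q|}\,d\cP,\qquad \lambda=4\ab\ln2 .
\end{equation}
Here $\cP$ is the probability law of a symmetric random walk (a L\'evy process)
in $\xi=\ln|q'/q|$ and the azimuth $\theta$. Its jump rate is
$\ab\,d\xi\,d\theta/[2\pi(\cosh\xi-\cos\theta)]$. We call it \emph{the walk}.
Equation (\ref{Cn}) becomes
\begin{equation}\label{Cwalk}
C_n=2e^{\lambda\Delta}\int_1^\infty\frac{dp_1}{p_1^2}\,
\E_\cP\Big[\frac{\Theta(p_2-1)}{p_2}\cos n\Delta\phi\ F(x_+)F(x_-)\Big].
\end{equation}

The $n$th angular harmonic of the jump rate is $\ab\,e^{-n|\xi|}d\xi/\sinh|\xi|$,
which is again positive. Let ${\cal L}_n$, $\E_n$ and $\rho_n(t,\xi)$ be the
generator, expectation and density of the one-dimensional walk $\xi_t$ with this
rate. On the $n$th harmonic of $|q|$ times the amplitude, the BFKL kernel acts as
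$\omega_n+{\cal L}_n$, with eigenvalues
\begin{equation}
\omega_n(\nu)=2\ab\Big[\psi(1)-\re\psi\Big(\frac{n+1+i\nu}2\Big)\Big],
\qquad\omega_n=\omega_n(0),\qquad\omega_0=\lambda .
\end{equation}
The function $\omega_n(\nu)$ decreases with $|\nu|$ and behaves as
$-2\ab\ln|\nu|$ at large $|\nu|$. Fix an integer $R>1/(2\ab)$. Fourier inversion
and Laplace's method give
\begin{equation}\label{llt}
\rho_n(t,\xi)\le Ct^{-1/2}\quad(t\ge R),\qquad
\sqrt{2\pi D_nt}\,\rho_n(t,\xi)\to1\quad(t\to\infty),
\end{equation}
where $D_n=8\ab\sum_{j\ge0}(n+1+2j)^{-3}$.

For the second rearrangement, give each gluon a factor $e^{-a(y)k}$ with $a>0$.
Let $\cQ$ be the law of independent (Poisson) emission with intensity
$\ab\,e^{-a(y)k}d^2k\,dy/(\pi k^2)$. We call it \emph{the gas}. Normalizing it by
means of $\int_\mu^\infty e^{-ak}dk/k\to-\ln(a\mu e^{\gamma_E})$, we find
\begin{equation}\label{gas}
dL\,\prod_ie^{-a(y_i)k_i}=
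\exp\Big[-2\ab\int dy\,\ln\big(a(y)|q(y)|e^{\gamma_E}\big)\Big]\,d\cQ .
\end{equation}
In a rapidity interval of length $t$ the variables $z_i=a(y_i)k_i$ have intensity
$2\ab t\,e^{-z}dz/z$. Their sum therefore has the gamma distribution of shape
$2\ab t$.

\subsection{Energy conservation as a potential}

As in threshold resummation~\cite{thr}, we factorize the constraint by a Laplace
transform and combine it with a transverse Fourier transform. Only $x\ge X$ is
probed, so we may cut $F$ off smoothly below $X$. Then
\[
F(x)=\int_{\re N=1}\frac{dN}{2\pi i}\,\tilde F(N)\,e^{-Nx},\qquad
\tilde F(N)=\int dx\,F(x)e^{Nx}=O(|N|^{-\beta-1}).
\]
Every outgoing particle now carries a factor $e^{-a(y)k}$, with
$a(y)=(N_+e^y+N_-e^{-y})/\sqrt s$.

The kernel is thus the usual one minus a convolution with
$\ab(1-e^{-ak})/(\pi k^2)$. In the space of the variable $b$ conjugate to $q$,
this convolution is multiplication by
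\begin{equation}\label{pot}
2\ab\int_0^\infty\frac{dk}k\,J_0(kb)\,(1-e^{-ak})=2\ab\,\ash\frac ab .
\end{equation}
To check (\ref{pot}), note that both sides vanish at $a=0$ and have
$a$-derivative $2\ab/\sqrt{a^2+b^2}$. The potential is absorptive on the whole
contour, because $\re\ash z\ge\ash\re z$ for $\re z\ge0$.

The usual kernel equals $-\ab[\ln q^2+\ln(b^2/4)+2\gamma_E]$, which is symmetric
under $q\leftrightarrow b$~\cite{dual}. It therefore acts as
$\omega_n+{\cal L}_n$ in $b$ space too. For an amplitude
$e^{in\phi_b}g(t,u)/b$, with $u=\ln b$ and $t=T-y$, the constrained evolution is
\begin{equation}\label{evol}
\partial_tg=\Big[\omega_n+{\cal L}_n-2\ab\,\ash\big(a(T-t)e^{-u}\big)\Big]g .
\end{equation}
The two jets supply the boundary functions
\begin{equation}
g_\pm(u)=b\int_1^\infty\frac{dp}p\,J_n(pb)\,e^{-a(\pm T)p}.
\end{equation}
Parseval's identity and the Feynman--Kac formula then give
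\begin{multline}\label{exact}
C_n=2e^{\omega_n\Delta}\int\frac{dN_+dN_-}{(2\pi i)^2}\,
\tilde F(N_+)\tilde F(N_-)\int du\ g_+(u)\\
\times\E_n\Big[g_-(u+\xi_\Delta)\,
\exp\Big(-2\ab\int_0^\Delta dt\,\ash\big(a(T-t)e^{-u-\xi_t}\big)\Big)\Big].
\end{multline}

The potential is unbounded, so this last step needs a justification. Replace
$1-e^{-ak}$ by $e^{-\delta k}(1-e^{-ak})$. The subtraction is then a bounded
operator, and at fixed $N_\pm$ the ladder sum and the Feynman--Kac average expand
into the same convergent series in it. The gluon factor
$1-e^{-\delta k}+e^{-(a+\delta)k}$ has modulus at most one. The potential
$2\ab[\ash((a+\delta)/b)-\ash(\delta/b)]$ has nonnegative real part. Dominated
convergence therefore removes $\delta$ on both sides.

Equation (\ref{exact}) holds at every $s$ and $\Delta$. It replaces the sum over
multigluon phase space by the one-dimensional equation (\ref{evol}).

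\section{DIJET CROSS SECTIONS AND AZIMUTHAL DECORRELATION}

\subsection{Large rapidity difference at fixed $X$}

We first follow Mueller and Navelet and let $\Delta\to\infty$ at fixed $X<1$.
Both $J_n(z)$ and $\int_z^\infty J_n$ are $O(z^{-1/2})$. One integration by parts
then gives $|g_\pm|\le C\min(b^{1/2},\Lambda b^{-1/2})$, where
$\Lambda=|N_+|+|N_-|$. Hence $\int|g_\pm|\,du\le C\Lambda^{1/2}$. By (\ref{llt}),
$\sqrt\Delta$ times the $u$ integral in (\ref{exact}) is at most $C\Lambda$. Since
$\beta>1$, the limit may be taken at fixed $N_\pm$.

Next we switch off the potential for $t_0<t<T$. There
$|a(T-t)|\le X\Lambda e^{-t}$, and $|\ash z|\le C|z|$. Averaging over the second
half of the walk with (\ref{llt}), we bound the change in the $u$ integral by
\[
\frac C{\sqrt\Delta}\int du\,|g_+(u)|\;
\E_n\min\Big(1,\int_{t_0}^\infty dt\,e^{-t-u-\xi_t}\Big).
\]
The coefficient of $\Delta^{-1/2}$ vanishes as $t_0\to\infty$, uniformly in
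$\Delta$, because $\xi_t/t\to0$ almost surely. Reversing the walk gives the same
bound for $T<t<\Delta-t_0$.

What remains is two end sections of length $t_0$ joined by the free density
$\rho_n(\Delta-2t_0,\cdot)$. By (\ref{llt}) it factorizes as $\Delta\to\infty$,
and $a(T-t)\to N_+Xe^{-t}$. Letting $t_0\to\infty$ last, we obtain
\begin{equation}\label{regge}
C_n=\frac{2e^{\omega_n\Delta}}{\sqrt{2\pi D_n\Delta}}\,\big[V_n(X)^2+o(1)\big],
\end{equation}
with the all-order jet vertex
\begin{align}
V_n(X)&=\int\frac{dN}{2\pi i}\,\tilde F(N)\int_0^\infty db\ h_n\Big(\frac{NX}b\Big)
\int_1^\infty\frac{dp}p\,J_n(pb)\,e^{-NXp},\\
h_n(z)&=\E_n\exp\Big[-2\ab\int_0^\infty dt\,\ash\big(ze^{-t-\xi_t}\big)\Big].
\end{align}
Setting $h_n=1$ returns the usual vertex $\int_1^\infty dp\,F(Xp)/p^2$. With
$F=1$ and $D_0=7\zeta(3)\ab$, equation (\ref{regge}) is then the result
of~\cite{mn}.

The vertex $V_0$ cannot vanish. Start the walk at unit momentum and let
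$I=\sum_ik_ie^{-t_i}$, where $t_i$ is the rapidity distance of gluon $i$ from the
start. In a unit interval $\sum k_i\le|q|(e^S-1)$, where $q$ is the initial
momentum and $S$ is the sum of the jump lengths in $(\xi,\theta)$. The variable
$S$ has finite mean and is arbitrarily small with positive probability. Together
with $\xi_t/t\to0$, this shows that $I$ is finite, and also arbitrarily small with
positive probability. Now repeat the argument above directly on (\ref{Cwalk}),
dropping the central gluons from $x_\pm$ and using the uniform continuity of $F$.
This gives
\begin{equation}
|V_0(X)|=\int_1^\infty\frac{dp}{p^2}\,\E_\cP\,F\big(Xp(1+I)\big)>0 .
\end{equation}

It follows that
\[
\langle\cos n\Delta\phi\rangle=
\sqrt{D_0/D_n}\,\big[V_n^2/V_0^2+o(1)\big]\,e^{-(\lambda-\omega_n)\Delta},
\qquad R_{12}\to(s_1/s_2)^\lambda .
\]
This proves the expectation of~\cite{ratio} that $R_{12}<1$ at high enough energy.

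\subsection{The kinematic limit at fixed energy}

Now let $\epsilon=1-X\to0$ at fixed $s$. We use (\ref{gas}) with
$a=2\cosh y/(\epsilon\sqrt s)$. The conditions $x_\pm\le1$ imply
$\sum a(y_i)k_i\le2$ and $p_{1,2}=1+O(\epsilon)$, so $|q(y)|=1+O(\epsilon)$
throughout. The exponential in (\ref{gas}) is then a constant times
$\epsilon^{2\ab\Delta}[1+o(1)]$.

The law of the rescaled momenta $k_i/\epsilon$ does not depend on $\epsilon$. The
integral over $p_1$ supplies a factor $\epsilon$, and the pdfs supply
$\epsilon^{2\beta}$. The remaining integrand is bounded and convergent, and its
limit is positive on a set of positive measure. Also $\Delta\phi/\epsilon$ tends
to the component of $\sum k_i/\epsilon$ normal to $p_1$. Hence, with
$A_1,A_2>0$ depending on $s$,
\begin{equation}\label{endpoint}
C_0\sim A_1\,\epsilon^{2\beta+1+2\ab\Delta},\qquad
1-\langle\cos n\Delta\phi\rangle\sim A_2\,n^2\epsilon^2,\qquad
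R_{12}\propto\epsilon^{-2\ab(\Delta_2-\Delta_1)} .
\end{equation}
The jets become fully correlated again, and $R_{12}$ diverges. Orr and Stirling
attributed the final rise of their Monte Carlo curve to the form
factor~\cite{ratio}, and (\ref{endpoint}) gives its exponent. For their values
$\alpha_s=0.170$ and $\Delta_2-\Delta_1=2.1$ it is about $0.68$.

\subsection{The joint limit}

The two limits above put $R_{12}$ on opposite sides of unity. To connect them,
define $\kappa>1$, $\tau$ and $m$ by
\begin{equation}\label{kappa}
\kappa\epsilon=\beta+2+2\ab\ln\kappa,\qquad
\tau=\ln\frac s{\kappa^2},\qquad m=e^{-\tau/2},
\end{equation}
and let $\epsilon\to0$ at fixed $\tau$. Then $\kappa$ and $\Delta$ both diverge,
and $\tau=\Delta-2\ln\kappa+o(1)$.

Consider the gas with $a(y)=2m\cosh y$ on the half-line $y>0$. Let
$q(y)=\hat e+\sum_{y_i>y}k_i$, where $\hat e$ is a unit vector, and let $\theta$
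be the angle between $q(0)$ and $\hat e$. Define
\begin{align}
W(y)&=\frac1{|q(y)|}\exp\Big\{\ab\ln^2\!\big(me^{y+\gamma_E}\big)
-2\ab\int_y^\infty dy'\,\ln\big[(1+e^{-2y'})|q(y')|\big]\Big\},\label{W}\\
\Psi_n(u)\,du&=\E_\cQ\big[W(0)\cos n\theta\ ;\ \ln|q(0)|\in du\big],\qquad
U_n(\tau)=\int du\,\Psi_n(u)^2 .\label{U}
\end{align}
The functions $U_n$ depend only on $\tau$ and $\ab$. We will show that
\begin{equation}\label{joint}
\boxed{\ C_n=2K(\epsilon)^2\,\big[U_n(\tau)+o(1)\big],\qquad
K=\frac{f(1)\,\Gamma(\beta+1)}{\kappa^{\beta+1}\sqrt{2\pi\kappa\epsilon}}\,
e^{\kappa\epsilon-\ab\ln^2(\kappa e^{\gamma_E})}.\ }
\end{equation}
All the threshold logarithms are in $K$, which is independent of $n$ and $s$. It
cancels in both observables of~\cite{run2}:
\begin{equation}\label{scaling}
\langle\cos n\Delta\phi\rangle\to\frac{U_n(\tau)}{U_0(\tau)},\qquad
R_{12}\to\frac{U_0(\tau_1)}{U_0\big(\tau_1+\ln(s_2/s_1)\big)} .
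\end{equation}
The pdfs enter these ratios only through the shift $2\ln\kappa$ contained in
$\tau$. We will also show that $0<U_0<\infty$ and that
\begin{align}
\tau\to-\infty:&\quad U_0\to\infty,\qquad U_n/U_0\to1,\label{tailm}\\
\tau\ge1:&\quad c\,e^{\lambda\tau}/\sqrt\tau\le U_0\le C\,e^{\lambda\tau}/\sqrt\tau,
\qquad U_n\le Ce^{\omega_n\tau}.\label{tailp}
\end{align}

The decorrelation therefore goes from none to complete as $\Delta$ passes
$2\ln\kappa$. Since $U_0$ diverges at both ends, the limit of $R_{12}$ in
(\ref{scaling}) exceeds one at some $\tau_1$ and is below one at some larger
$\tau_1$. For small $\epsilon$, then, $R_{12}$ crosses unity at
$\Delta_1=2\ln\kappa+O(1)$.

For orientation only, $\beta=5$, $X=1/2$ and $\ab=0.16$ give $\kappa\approx16$ and
$\tau\approx\Delta-4$. These values are not asymptotic, but they suggest why
little BFKL growth survives in the Tevatron predictions of~\cite{run2}.

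\subsection{Properties of the scaling functions}

The weight $W$ is unbounded near $q=0$. We control it by using the gas where the
radiation is soft and the walk elsewhere. Put $y_0=\max(\tau/2,0)$ and
$M=me^{y_0}\ge1$. For $l\ge1$, \emph{slab} $l$ is the interval
$y_0+l-1<y\le y_0+l$. We call it \emph{hard} if the scalar sum of its gluon momenta
exceeds $\frac14(Me^l)^{-1/2}$. Three facts follow.

\begin{itemize}
\item[(a)] Suppose no slab beyond $j$ is hard. A geometric sum gives
$\sum_{y_i>y}k_i\le0.64\,(me^y)^{-1/2}$ for $y\ge y_0+j$. For these $y$, the
weight $W(y)$ lies between two constant multiples of
$\exp[\ab\ln^2(me^{y+\gamma_E})]$.
\item[(b)] In a hard slab, $\sum me^{y_i}k_i\ge r_l\equiv(Me^l)^{1/2}/(4e)$.
\item[(c)] By (b) and the gamma law, the probability under $\cQ$ that slab $l$ is
hard is at most $\min(1-c,\,2\ab/r_l)$. Slabs are independent. Hence almost surely
only finitely many are hard, and with probability at least $c$ none is.
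\end{itemize}
The constants here do not depend on $\tau$.

Let $\Psi_0^{[l]}$ be the part of $\Psi_0$ in which the outermost hard slab is
$l$. If there is none we put $l=0$ and $r_0=0$. Set $Y=y_0+\max(l,R)$. On the
interval $0<y<Y$, equations (\ref{walk}) and (\ref{gas}) give
\begin{equation}\label{switch}
\frac{W(0)}{W(Y)}\,d\cQ=e^{\lambda Y}\prod_ie^{-a(y_i)k_i}\,d\cP .
\end{equation}
By (b) the product is at most $e^{-r_l}$. With (a) and (\ref{llt}), the $L^2$ norm
obeys
\begin{equation}\label{norm}
\|\Psi_0^{[l]}\|\le C\,Y^{-1/4}
\exp\big[\ab\ln^2(me^{Y+\gamma_E})+\lambda Y-r_l\big].
\end{equation}
This is summable in $l$, and $|\Psi_n|\le\Psi_0$, so every $U_n$ is finite. By (a)
and (c), $U_0>0$.

For $\tau\ge1$ we have $M=1$, and the sum of (\ref{norm}) gives the upper bound on
$U_0$ in (\ref{tailp}). The same estimate, stopped at $y_0$, bounds the norm of
the amplitude there by a constant. The remaining evolution (\ref{evol}) has norm
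at most $e^{\omega_ny_0}$, which gives the bound on $U_n$.

For the lower bound, keep only events with no hard slab. Then $W(y_0)\ge c$ and
$0.36\le|q(y_0)|\le1.64$. For the walk from $y_0$ to $0$ we have
$\sum a(y_i)k_i\le4I$. With probability at least $1/2$, both $I\le C$ and
$|\xi|\le C\sqrt\tau$ hold. So $\Psi_0$ has integral at least
$c\,e^{\lambda\tau/2}$ over an interval of length $C\sqrt\tau$. The
Cauchy--Schwarz inequality completes (\ref{tailp}).

For $\tau\to-\infty$ we have $M=m\to\infty$, and the sum of (\ref{norm}) over
$l\ge1$ tends to zero. By (a) and (c), $\Psi_0^{[0]}$ is supported in a fixed
interval and has integral at least $c\exp[\ab\ln^2(me^{\gamma_E})]$. On this part
$\theta=O(m^{-1/2})$. This proves (\ref{tailm}).

\subsection{Derivation of the joint limit}

In this subsection constants may depend on $\tau$. Slabs at negative rapidity are
defined by reflection.

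Cut the ladder at $y=Y_1$ and $y=-Y_2$. The walk is reversible, so we may run each
outer part inward from its jet. We describe the outer parts by the gas and the
inner part by the walk. For outer part $i$ put
\[
w_i=\kappa X(p_i-1),\qquad \cE_i=w_i+\sum a(y)k,\qquad
\eta_i=me^{-T}(p_i-1)+\sum me^{-|y|}k .
\]
For the inner part put $\zeta_\pm=\sum me^{\pm y}k$. Then, exactly,
\begin{equation}
\kappa(1-x_\pm)=Z_\pm-\zeta_\pm,\qquad
Z_+=\kappa\epsilon-\cE_1+\eta_1-\eta_2,\qquad
Z_-=\kappa\epsilon-\cE_2+\eta_2-\eta_1 .
\end{equation}
Only $0\le Z_\pm\le\kappa\epsilon$ contributes. Hence $p_i=1+O(\epsilon)$ and
$f(x_\pm)=f(1)+O(\epsilon)$. Note also that $\kappa\epsilon=2\ab T+O(1)$ and
$T\epsilon\to0$.

Give $w_i$ the probability law $e^{-w}dw$. Then $\cE_i$ has the gamma distribution
of shape $1+2\ab(T-Y_i)$. Integrating
$\ln a=\ln(me^y)+\ln(1+e^{-2y})$ in (\ref{gas}), we find that the measure of outer
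part $i$ in (\ref{Cwalk}) is
\[
\frac{dp_i}{p_i^2}\,e^{\lambda(T-Y_i)}d\cP=[1+o(1)]\,\kappa^{-1}
e^{-\ab\ln^2(\kappa e^{\gamma_E})}\,e^{\cE_i}\,W_i\ e^{-w_i}dw_i\,d\cQ .
\]
Here $W_i$ is (\ref{W}) at $y=Y_i$, for a ladder that starts at $T$ with momentum
$p_i$. Reflection symmetry of each part replaces $\cos n\Delta\phi$ by a product of
three cosines. Using $\cE_1+\cE_2=2\kappa\epsilon-Z_+-Z_-$, we obtain
\begin{equation}\label{cut}
\frac{C_n}{2K^2}=\frac{2\pi\kappa\epsilon}{\Gamma(\beta+1)^2}\,
\E\big[W_1\cos n\theta_1\ W_2\cos n\theta_2\ e^{-Z_+-Z_-}H\big],
\end{equation}
up to $o(1)$ times the same expression at $n=0$. The angles $\theta_i$ are those
accumulated in the outer parts. The function $H(u_1,u_2,Z_+,Z_-)$ is the density
for the inner walk to join the values $u_1$ and $u_2$ of $\ln|q|$ at the two cuts,
with weight
\[
e^{\lambda(Y_1+Y_2)}\cos n\theta\ (Z_+-\zeta_+)^\beta(Z_--\zeta_-)^\beta,
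\qquad\zeta_\pm<Z_\pm .
\]
For $Y_i\ge R$, equation (\ref{llt}) gives
\begin{equation}\label{Hbound}
|H|\le C\,e^{\lambda(Y_1+Y_2)}\,Z_+^\beta Z_-^\beta .
\end{equation}

\paragraph{Step 1: distant hard slabs are negligible.}
Let $l_i$ be the outermost hard slab on side $i$, replaced by $R$ if it is smaller
or absent. Cut at $Y_i=y_0+l_i$. If $l_1>R$, fact (b) requires $Z_+\ge r_{l_1}$,
and likewise on the other side. Thus $l_i=O(\ln T)$, and the density of $\cE_i$ is
at most $CT^{-1/2}$. By (a), the $\eta_i$ are bounded and $W_i\le e^{Cl_i^2}$.
Inserting (\ref{Hbound}) and integrating over the $\cE_i$, we bound this
contribution to (\ref{cut}) by
\[
C\prod_{i=1,2}\exp\big(Cl_i^2-r_{l_i}/2\big).
\]
The sum over $\max(l_1,l_2)>j$ tends to zero as $j\to\infty$, uniformly in
$\epsilon$. We therefore fix $j\ge R$, veto hard slabs beyond $j$, and set
$Y_1=Y_2=Y=y_0+j$.

\paragraph{Step 2: $H$ is continuous.}
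For $z>0$ the power $z^\beta$ equals
$\Gamma(\beta+1)\int_{\re\nu=1}d\nu\,\nu^{-\beta-1}e^{\nu z}/(2\pi i)$. The integral
converges absolutely and vanishes for $z\le0$. So it suffices to treat the weight
$e^{-\nu_+\zeta_+-\nu_-\zeta_-}$. For this weight, splitting the walk at $y=0$ gives
the density $\int dv\,G_1(u_1,v)G_2(u_2,v)$, where
\[
G_i(u,v)\,dv=e^{\lambda Y}\,\E_\cP\big[\cos n\theta\ \exp(-e^uA_i)\ ;\
u+\xi_Y\in dv\big].
\]
The variable $A_i$ is the exponent for a walk started at unit momentum, and
$\re A_i\ge0$. Each $G_i$ is bounded, by (\ref{llt}). It is continuous in $u$ as an
element of $L^1(dv)$, by dominated convergence and the continuity of translations
in $L^1$. Hence the $v$ integral is jointly continuous.

\paragraph{Step 3: the outermost gluons decouple.}
Take $j'>j$. Recompute $u_i$, $\theta_i$, $W_i$ and $\eta_i$ with $p_i=1$, using
only the gluons in slabs $j+1,\dots,j'$. By (a) they change by
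$O(j'e^{-j'/2})+o(1)$.

Let $\cE_i'$ be the contribution to $\cE_i$ from the jet and the slabs beyond $j'$.
It is independent of the gluons we have kept, and it has a gamma distribution of
shape $\kappa\epsilon+O(1)$. Its density is at most $CT^{-1/2}$, which compensates
the prefactor in (\ref{cut}). The function $e^{-Z_+-Z_-}H$ is continuous and has
the integrable envelope supplied by (\ref{Hbound}). The recomputation therefore
causes an error that vanishes when $\epsilon\to0$ and then $j'\to\infty$.

We may also lift the veto beyond $j'$. Removing one slab from $\cE_i'$ preserves
the bound on its density, so by (c) this costs at most $C\sum_{l>j'}1/r_l$.

The $\cE_i'$ now enter only through $Z_\pm$. By Stirling's formula, their density
at $\kappa\epsilon+O(1)$ is $(2\pi\kappa\epsilon)^{-1/2}[1+o(1)]$. By dominated
convergence, the average over them becomes $\int dZ_+dZ_-/(2\pi\kappa\epsilon)$.
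Finally,
\[
\int_\zeta^\infty dZ\,e^{-Z}(Z-\zeta)^\beta=\Gamma(\beta+1)\,e^{-\zeta}.
\]
The prefactor of (\ref{cut}) cancels, and the inner weight becomes
$e^{-\zeta_+-\zeta_-}=\prod e^{-a(y_i)k_i}$.

\paragraph{Step 4: identification of the limit.}
The last weight factorizes at $y=0$. Let $j'\to\infty$ and apply (\ref{switch}) to
each half. The vetoed part of (\ref{cut}) tends to $\int du\,(\Psi_n^{(j)})^2$,
where $\Psi_n^{(j)}$ is (\ref{U}) with no hard slab beyond $j$. By (\ref{norm}),
$\Psi_n^{(j)}\to\Psi_n$ in $L^2$ as $j\to\infty$. Together with Step~1, this
establishes (\ref{joint}).

\subsection{Running coupling}\label{sec:run}

The Monte Carlo of~\cite{os} uses a continuous, nonincreasing coupling $\ab(k)$,
frozen at $\ab_0$ below a scale $Q_0$. Its weight is (\ref{ladder}) at
$\ab=\ab_0$, multiplied by $e^{\chi(1)\Delta}B$, where
\[
B=\prod_i\frac{\ab(k_i)}{\ab_0}\,\exp\int dy\,\big[\chi(|q(y)|)-\chi(1)\big],
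\qquad\chi(q)=2\int_0^q\frac{dk}k\,[\ab_0-\ab(k)] .
\]
The function $\chi$ is Lipschitz and obeys $0\le\chi(q)\le2\ab_0\ln(1+q/Q_0)$. The
couplings at the jet vertices tend to $\alpha_s(P_T^2)$ as $\epsilon\to0$. At fixed
$s$ we have $B\to1$, so (\ref{endpoint}) holds with $\ab=\ab_0$.

In the joint limit, $B$ factorizes over the parts of the ladder. Its outer factors
are bounded, by (a). For large $j'$, all gluons beyond slab $j'$ have $k<Q_0$, so
these factors depend on them only at order $j'e^{-j'/2}$, as $W_i$ does.

In the inner part $\sum k_i\le(Z_++Z_-)/(2m)$, so the inner factor is at most
$[C(1+Z_++Z_-)]^{2\ab_0(Y_1+Y_2)}$. This leaves the envelope in Step~3 integrable.
In Step~1 it adds $O(l\ln l)$ to the exponent, which is absorbed in $Cl^2$. The
inner factor is continuous in the overall momentum scale. It is also bounded,
locally uniformly in that scale, once multiplied by any fixed positive power of
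$\prod e^{-a(y_i)k_i}$. Step~2 therefore applies. So does (\ref{norm}), with $r_l/2$
in place of $r_l$ and an extra factor $e^{Cl^2}$ at fixed $\tau$.

Since $e^{\chi(1)\Delta}\sim\kappa^{2\chi(1)}e^{\chi(1)\tau}$, equation
(\ref{joint}) holds with three replacements:
\[
\ab\to\ab_0,\qquad K\to\kappa^{\chi(1)}K,\qquad W(0)\to e^{\chi(1)\tau/2}\,B\,W(0),
\]
with $B$ evaluated on $y>0$. The scaling law (\ref{scaling}) thus holds for running
coupling as well, although $\kappa$ and $U_n$ then depend on how the coupling is
frozen. We claim (\ref{regge}), (\ref{tailm}) and (\ref{tailp}) only for fixed
coupling.

\section{CONCLUSIONS}

The kinematic constraints of the BFKL Monte Carlo can be handled analytically to
all orders. At fixed coupling they amount to the potential $2\ab\ash(a/b)$, and at
fixed $X$ they leave the intercepts unchanged. Near the kinematic limit the cross
section separates into a threshold factor and a universal function of
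$\Delta-2\ln\kappa$. This accounts for the weaker decorrelation and the reversal of
$R_{12}$ found numerically in~\cite{run2}, and it locates the onset of BFKL growth
at $\Delta=2\ln\kappa+O(1)$.

These statements concern the leading-logarithmic ladder with exact momentum
fractions. They do not include the next-to-leading kernel or radiation outside the
interval between the jets, and we have not estimated how quickly the limits are
approached. Within this framework, (\ref{scaling}) gives a direct test:
decorrelation curves at different energies, close to the kinematic limit, should
coincide when plotted against $\ln[s/(\kappa^2P_T^2)]$.

\begin{thebibliography}{99}
\bibitem{bfkl} E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin, Sov.\ Phys.\ JETP 45
(1977) 199; I.I.~Balitsky and L.N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ 28 (1978) 822.
\bibitem{mn} A.H.~Mueller and H.~Navelet, Nucl.\ Phys.\ B282 (1987) 727.
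\bibitem{decor} V.~Del Duca and C.R.~Schmidt, Phys.\ Rev.\ D49 (1994) 4510;
W.J.~Stirling, Nucl.\ Phys.\ B423 (1994) 56.
\bibitem{os} L.H.~Orr and W.J.~Stirling, Phys.\ Rev.\ D56 (1997) 5875,
hep-ph/9706529.
\bibitem{schmidt} C.R.~Schmidt, Phys.\ Rev.\ Lett.\ 78 (1997) 4531.
\bibitem{run2} L.H.~Orr and W.J.~Stirling, \emph{BFKL Monte Carlo for Dijet
Production at Hadron Colliders}, Fermilab Run II Workshop, UR-1599 (1999).
\bibitem{ratio} L.H.~Orr and W.J.~Stirling, hep-ph/9801304.
\bibitem{hej} J.R.~Andersen and J.M.~Smillie, JHEP 01 (2010) 039.
\bibitem{dds} V.~Del Duca and C.R.~Schmidt, Phys.\ Rev.\ D51 (1995) 2150.
\bibitem{nll} D.~Colferai, F.~Schwennsen, L.~Szymanowski and S.~Wallon, JHEP 12
(2010) 026.
\bibitem{dsw} B.~Duclou\'e, L.~Szymanowski and S.~Wallon, arXiv:1407.6593.
\bibitem{wang} L.~Wang, \emph{Endpoint Logarithms in the NLO Mueller-Navelet Jet
Vertex: Threshold Matching and BLM/MOM Prescription Sensitivity},
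arXiv:2606.11061.
\bibitem{sud} A.H.~Mueller, L.~Szymanowski, S.~Wallon, B.-W.~Xiao and F.~Yuan,
arXiv:1512.07127.
\bibitem{as} J.R.~Andersen and W.J.~Stirling, hep-ph/0301081.
\bibitem{walk} G.~Marchesini and E.~Onofri, JHEP 07 (2004) 031, for $n=0$;
A.~Prygarin, C.C.~Madjuogang Sandeu and K.~Shekh Yusuf, arXiv:2609.18269, for the
walk in magnitude and azimuth.
\bibitem{thr} G.~Sterman, Nucl.\ Phys.\ B281 (1987) 310; S.~Catani and
L.~Trentadue, Nucl.\ Phys.\ B327 (1989) 323; E.~Laenen, G.~Sterman and
W.~Vogelsang, Phys.\ Rev.\ D63 (2001) 114018.
\bibitem{dual} L.N.~Lipatov, Nucl.\ Phys.\ B548 (1999) 328.
\end{thebibliography}

\end{document}
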